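# Irreducible symplectic varieties with second Betti number three

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct an irreducible symplectic variety of dimension $2n$ that is $\mathbb Q$-factorial and terminal, has simply connected smooth locus, and has $b_2=3$. This answers a question of Bertini, Grossi, Mauri and Mazzon. We compute the integral Beauville–Bogomolov–Fujiki lattices and deduce that there are at least $n^{1-o(1)}$ deformation types of such varieties in dimension $2n$. The same method gives a four-dimensional irreducible symplectic orbifold with 66 singular points and unimodular lattice. The varieties are abelian covers of contractions of manifolds of K3$^{[n]}$-type.

## 1. Introduction

An *irreducible symplectic variety* (ISV) is a complex projective variety $Y$ with canonical singularities and a symplectic form on $Y_{\rm reg}$ that generates the algebra of reflexive forms on every finite quasi-étale cover. The group $H^2(Y,\mathbb Z)$ carries the primitive integral Beauville–Bogomolov–Fujiki (BBF) form $q$. It has signature $(3,b_2-3)$ and satisfies $\int_Y\alpha^{2n}=c\,q(\alpha)^n$, where $c$ is the Fujiki constant [BL].

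Contractions and finite symplectic quotients produce new ISVs from old ones. The classification problem therefore concerns ISVs satisfying

$$(*)\qquad Y\text{ is }\mathbb Q\text{-factorial and terminal, and }\pi_1(Y_{\rm reg})=1 .$$

**Previous results.** The main source of examples has been the terminalization of symplectic quotients [Fu, FM, Me, BGMM]. Piroddi [Pi] studies this construction for groups of order four, and points out that very few deformation types have a known BBF lattice.

The smallest second Betti number known under $(*)$ is 4. It was attained by Menet [Me], and recently by Mazzon [Maz] and by Donten-Bury, Kapustka, Piroddi and Wawak [DKPW]. A nontrivial terminalization cannot do better, since an exceptional divisor adds a class to $H^2$.

The minimal value $b_2=3$ was known only without $(*)$. It occurs for contractions of hyperkähler manifolds, and for a quotient whose smooth locus has fundamental group $\mathbb Z/11$ [FM]. The first question in [BGMM, §1.4] asks for an ISV with $b_2=3$ and simply connected smooth locus. In the smooth case, $b_2=3,4$ are the values not covered by the recent finiteness theorem [EM].

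**New results.** We answer the question in every even dimension $\ge4$, with all of $(*)$. The root lattices $A_m,D_4,E_8$ are taken positive definite.

**Theorem A.** *Let $n\ge2$, and let $v\in A_4$ satisfy $v^2=2n-2$ and $(v,A_4)=\mathbb Z$. Such vectors exist for every $n$. There is an ISV $Y_v$ of dimension $2n$ satisfying $(*)$, with $b_2(Y_v)=3$.*

1. *If $n\ge3$, its BBF lattice is $v^\perp\subset A_4$, and $c=25\,(2n-1)!!$.*
2. *If $n=2$, it has exactly 25 singular points, $c=3$, and its BBF lattice is*
$$\begin{pmatrix}4&-1&-1\\-1&4&-1\\-1&-1&4\end{pmatrix}.$$

**Theorem B.** *Let $\varphi$ be Euler's function and $t(m)$ the number of primes dividing $m$. In dimension $2n$ there are at least*
$$\frac{\varphi(n-1)}{60\cdot 2^{t(n-1)}}=n^{1-o(1)}$$
*pairwise non-homeomorphic ISVs satisfying $(*)$ with $b_2=3$. In particular, the number of deformation types tends to infinity with the dimension.*

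For comparison, the series of Menet [Me] and Perego–Rapagnetta [PR] give $n^{o(1)}$ types in dimension $2n$, with all values of $b_2$ counted together.

**Theorem C.** *There is a four-dimensional ISV satisfying $(*)$ whose singularities are 66 points of type $\mathbb C^4/\pm1$. It has $b_2=11$, BBF lattice $\langle1\rangle^{3}\oplus E_8(-1)$, and $c=24$.*

This orbifold is not in the list of [Me], and I have not found it elsewhere. The varieties $Y_v$ have non-quotient singularities, so the question for manifolds and for orbifolds is not settled here.

**Method.** We reverse the quotient construction. We contract a configuration of divisors on a K3$^{[n]}$-type manifold whose classes span a non-primitive sublattice, and take the resulting quasi-étale cover. For K3 surfaces this is the method of Nikulin and Xiao [Xi], and the constructions of Fujiki [Fu] and Floccari [Fl] can be read in the same way. The new feature is that our configurations fit in the Mukai lattice but not in the K3 lattice.

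## 2. Two lattices

We treat two cases together. Let $R=R_1\oplus\dots\oplus R_N$ with $R_i\cong A_{p-1}(-1)$, and let $C\subset R^\vee/R=\mathbb F_p^N$ be the following code of dimension $k$.

| Case | $p$ | $N$ | $k$ | $C$ | $M$ | $n$ |
|---|---|---|---|---|---|---|
| (I) | 5 | 5 | 2 | $\{(a+bt)_{t\in\mathbb F_5}\}$ | $A_4$ | $\ge2$ |
| (II) | 2 | 12 | 1 | $\{0,(1,\dots,1)\}$ | $D_4\oplus E_8(-2)$ | $2$ |

In both cases,

$$\text{the projection of }C\text{ to any }k\text{ coordinates is bijective.}\tag{2.1}$$

Let $L\subset R^\vee$ be the preimage of $C$. On $R_{\mathbb Q}$ write $\langle x,y\rangle=-(x,y)$ and $|x|^2=\langle x,x\rangle$. The class $j\in A_{p-1}^\vee/A_{p-1}$ has minimal norm $j(p-j)/p$. So every nonzero word of $C$ has minimal norm 4 or 6. Hence $L$ is even, and its roots are those of $R$.

The discriminant forms of $L$ and $M$ are opposite.

- In case (I), $C^\perp/C$ is generated by $(t^2)_t$, of square $-16/5$ modulo 2. The class $2\in A_4^\vee/A_4$ has square $16/5$ modulo 2.
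- In case (II), both lattices are 2-elementary of length 10, with integer-valued discriminant form and signature $4$ modulo 8. The claim follows from [Ni, §3.6].

Thus $L$ and $M$ are orthogonal complements in the even unimodular lattice $\Lambda$ of signature $(4,20)$.

Fix $v\in M$ with $v^2=2n-2$ and $(v,M)=\mathbb Z$. In case (II), take a root of $D_4$. Put $T=v^\perp\cap M$. Pairing with a vector $u\in M$ such that $(u,v)=1$ shows that

$$\mathbb Zv\oplus L\text{ is primitive in }\Lambda .\tag{2.2}$$

Choose simple roots of $R$. Let $\le$ be the dominance order and $\theta_i$ the highest root of $R_i$. For $I\subset\{1,\dots,N\}$ put $\theta_I=\sum_{i\in I}\theta_i$. The *support* of $\lambda=\sum\lambda_i\in R$ is $\{i:\lambda_i\ne0\}$.

We use two standard facts. A nonzero dominant $\lambda_i\in R_i$ satisfies $\lambda_i\ge\theta_i$. Dominant elements $\mu>\lambda$ satisfy $|\mu|^2>|\lambda|^2$.

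**Lemma 2.1.** *Let $\lambda\in R$ be dominant, with support of size at least $k$. The lattice $R_\lambda$ spanned by the roots orthogonal to $\lambda$ is primitive in $L$.*

*Proof.* The lattice $R_\lambda$ is spanned by simple roots, and it omits a simple root of $R_i$ for each $i$ in the support. Since $p$ is prime, a vector of $R_i^\vee\setminus R_i$ has all its simple-root coefficients non-integral. So a vector of $L\cap(R_\lambda)_{\mathbb Q}$ defines a word vanishing on the support. By (2.1) the vector lies in $R$, hence in $R_\lambda$. ∎

**Lemma 2.2.** *For $m\ge1$ there are at least $20\varphi(m)$ vectors $v\in A_4$ with $v^2=2m$ and $(v,A_4)=\mathbb Z$.*

*Proof.* Let $\psi$ be the quadratic character modulo 5. The space of modular forms of weight 2, level 5 and character $\psi$ has the basis
$$E_1=\sum_{m\ge1}\sum_{d\mid m}\psi(m/d)\,d\,q^m,\qquad E_2=1-5\sum_{m\ge1}\sum_{d\mid m}\psi(d)\,d\,q^m .$$
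Comparing two coefficients, the theta series of $A_4$ and $A_4^\vee(5)$ are $E_2+25E_1$ and $E_2+5E_1$.

Write $m=5^am'$ with $5\nmid m'$. The number of $v\in A_4\setminus5A_4^\vee$ of square $2m$ is then
$$b\,5^a\sum_{d\mid m'}\psi(m'/d)\,d,$$
where $b=25-5\psi(m)$ if $a=0$, and $b=24$ otherwise. We remove the vectors divisible by other primes by Möbius inversion. This leaves
$$b\,m\prod_{\ell\mid m}\bigl(1+\psi(\ell)/\ell\bigr)\ge20\varphi(m)$$
vectors, where $\ell$ runs over primes. ∎

## 3. The local models

Let $\lambda\neq0$ be dominant in the root lattice $A_{p-1}$, and put $w_j=\langle\lambda,\alpha_j\rangle$. For dominant $\nu\le\lambda$, let $\mathfrak M(\lambda,\nu)$ be the reduced affine Nakajima quiver variety with framing $w$ and dimension vector $\lambda-\nu$. It is a normal cone [CB] of dimension $|\lambda|^2-|\nu|^2$ [Nak, §§3, 10].

Put $W_\lambda=\mathfrak M(\lambda,0)$. Maffei's theorem [Maf] gives
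$$W_\lambda\cong\mathcal S\cap\overline{\mathcal O}\subset\mathfrak{gl}_{pr},\qquad pr=\sum_j jw_j .$$
Here $\mathcal O$ is the nilpotent orbit with $r$ Jordan blocks of size $p$. The set $\mathcal S$ is the Slodowy slice at a nilpotent $e$ with $w_j$ blocks of size $j$, for $1\le j\le p-1$. In particular, $W_\theta$ is the surface singularity $A_{p-1}$.

The symplectic leaves of a symplectic variety are determined by its iterated singular loci [Ka], so they depend only on the analytic structure. The leaves of $W_\lambda$ are its intersections with nilpotent orbits. Thus the vertex $e$ is a leaf, and the smooth locus is $W_\lambda^\circ=\mathcal S\cap\mathcal O$.

**Lemma 3.1.** *Write $W=W_\lambda$.*

1. *The singular locus of $W$ is normal and irreducible, with generic transversal type $A_{p-1}$.*
2. *We have $\pi_1(W^\circ)\cong\mathbb Z/p$, generated by the local fundamental group at a general singular point.*
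3. *The universal cover of $W^\circ$ has no rational cohomology in degrees 1 and 2.*

*Proof.* (1) The boundary of $\mathcal O$ is the closure of the orbit of type $(p^{r-1},p-1,1)$. This closure is normal, and the transversal singularity is $A_{p-1}$ [KP]. Its intersection with $\mathcal S$ is normal and conical, hence irreducible.

(2) Let $Fl$ be the variety of flags $0=F_0\subset\dots\subset F_p=\mathbb C^{pr}$ with $\dim F_j=jr$. Consider the semismall resolution
$$\widetilde W=\{(x,F):x\in\mathcal S,\ xF_j\subset F_{j-1}\}\subset T^*Fl .$$
The complement of $W^\circ$ is the divisor $D$ on which one of the maps $x_j:F_{j+1}/F_j\to F_j/F_{j-1}$ is not invertible.

On $T^*Fl$ the entries of the $x_j$ form part of a local coordinate system. So the complement of the corresponding divisor is locally homotopy equivalent to a product of general linear groups. The action map $GL_{pr}\times\widetilde W\to T^*Fl$ is a submersion. Therefore the local fundamental group of $\widetilde W\setminus D$ at every point of $\widetilde W$ is abelian.

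Consider the torus generated by the contracting $\mathbb C^*$-action on $\mathcal S$ and the scalings of the Jordan blocks of $e$. It preserves $D$. Its fixed points on $\widetilde W$ lie over $e$, and each $F_j$ is a sum of $e$-stable subspaces of blocks. Hence there are finitely many fixed points.

A general cocharacter that contracts $\mathcal S$ therefore has an open Białynicki-Birula cell $A$, which is an affine space with positive weights. The group $\pi_1(A\setminus D)$ is the local group at the attracting point, and it surjects onto $\pi_1(W^\circ)$. Hence $\pi_1(W^\circ)$ is abelian and generated by meridians of $D$. By semismallness, every component of $D$ dominates $\operatorname{Sing}W$. So $\pi_1(W^\circ)$ is a quotient of the generic local group $\mathbb Z/p$.

The determinant identifies $\pi_1(\mathcal O)$ with $\mathbb Z/p$. Let $\mathbb C^*$ scale one block of $e$, of size $j<p$. Its orbits in $W^\circ$ represent $j\in\pi_1(\mathcal O)$, which is a generator. This proves (2).

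(3) The $p$-fold cover of this $\mathbb C^*$ acts on the universal cover of $W^\circ$ and contains the deck group. So the deck group acts trivially on cohomology. (This is the usual central character argument for cleanness of cuspidal local systems.) It remains to show that $H^2(W^\circ,\mathbb Q)=0$.

Outside codimension 4, $W$ is a rational homology manifold. Hence $H^2(W^\circ,\mathbb Q)=IH^2(W,\mathbb Q)$, and the decomposition theorem shows that $H^2(\widetilde W,\mathbb Q)$ surjects onto it. The space $\widetilde W$ retracts onto its fibre over $e$, a Spaltenstein variety. The rational cohomology of $Fl$ surjects onto that of this fibre [BO]. So $H^2(W^\circ,\mathbb Q)$ is spanned by the classes $c_1(F_j/F_{j-1})$. On $W^\circ$ these classes are all equal, and their sum is zero. ∎

## 4. The contraction

Choose $h\in T$ with $h^2>0$, and a very general oriented positive plane in $(T\cap h^\perp)_{\mathbb R}$. This gives a Hodge structure on $\Lambda$ whose algebraic part is the saturation of $\mathbb Zh\oplus\mathbb Zv\oplus L$.

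The algebraic part has rank 22 and length at most 2 in case (I). It has rank 14 and length at most 10 in case (II). So it splits off a hyperbolic plane [Ni, Cor. 1.13.5]. By surjectivity of the period map, $\Lambda$ is the Mukai lattice of a projective K3 surface $S$.

Choose $\rho\in R$ with $(\rho,\alpha)>0$ for all simple roots $\alpha$. For a small rational $\epsilon>0$ put
$$\Omega=h+i(v+\epsilon\rho).$$
By (2.2), an algebraic class orthogonal to $h$ has the form $x=av+l$ with $a\in\mathbb Z$ and $l\in L$. If $x^2\ge-2$, then $|l|^2\le2+a^2v^2$. So for $\epsilon$ small enough, independently of $x$,

$$\operatorname{Im}(\Omega,x)\text{ has the sign of }a\text{ whenever }a\neq0\text{ and }x^2\ge-2 .\tag{4.1}$$

In particular, $\Omega$ is orthogonal to no algebraic $(-2)$-class. After replacing $h$ by $-h$ if necessary, [Br, Thm. 1.1] gives a stability condition $\sigma_0\in\operatorname{Stab}^\dagger(S)$ with central charge $(\Omega,\cdot)$. Let $\sigma$ be generic and close to $\sigma_0$.

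We use the following results, for a primitive algebraic class $x$ with $x^2\ge-2$.

- **Generic moduli spaces** [BM1, BM2]. The space $M_\sigma(x)$ is nonempty, connected, smooth and projective of dimension $x^2+2$. If $x^2>0$, it is deformation equivalent to a Hilbert scheme of points on a K3 surface, and $H^2=x^\perp$. If $x^2=0$, it is a K3 surface with $H^2=x^\perp/\mathbb Zx$.
- **The nef class** [BM1]. The class $\operatorname{Im}(-\Omega/(\Omega,x))$ is nef on $M_\sigma(x)$. It vanishes exactly on the curves of objects that are S-equivalent for $\sigma_0$.
- **Local structure** [AHH, AS, Da]. The $\sigma_0$-semistable objects of class $x$ have a proper good moduli space. At a polystable object, it is analytically isomorphic to the affine quiver variety of the Ext-quiver.

For $x=v-\lambda$ with $\lambda\in R$, the nef class is a positive multiple of $h$.

**Stable objects.** Consider $\sigma_0$-stable objects of phase $1/2$. By (4.1) their classes $av+l$ have $a\ge0$. If $a=0$, then $l$ is a positive root. Hence a semistable object $S_\alpha$ whose class is a simple root $\alpha$ is stable.

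There are no other stable objects with $a=0$. Indeed, the class $l$ of another one would satisfy $(l,\alpha)=\operatorname{ext}^1\ge0$ for all simple $\alpha$, and so $l^2\ge0$.

For dominant $\nu\in R$ with $|\nu|^2\le2n$, let $\overline X_\nu$ be the reduced good moduli space for the class $v-\nu$. Its points are the objects
$$F\oplus\bigoplus_\alpha S_\alpha^{d_\alpha},\qquad F\text{ stable of class }v-\lambda,\qquad\lambda=\nu+\sum d_\alpha\alpha .$$
We have $\operatorname{ext}^1(F,S_\alpha)=\langle\lambda,\alpha\rangle$, so $\lambda$ is dominant. Also $\operatorname{ext}^1(F,F)=2n-|\lambda|^2$, and the Ext-quiver of the $S_\alpha$ is the Dynkin diagram of $R$. The local model at this point is therefore
$$\mathbb C^{2n-|\lambda|^2}\times\prod_{i\in\operatorname{supp}\lambda}\mathfrak M(\lambda_i,\nu_i).$$

Thus $\overline X_\nu$ is nonempty, normal and of pure dimension $2n-|\nu|^2$. The loci with $\lambda>\nu$ have smaller dimension, so the stable locus is dense. It is also irreducible, being open in $M_\sigma(v-\nu)$.

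Put $\overline X=\overline X_0$, and let $\Sigma_\lambda\subset\overline X$ be the locus with a given $\lambda$.

**Proposition 4.1.** *For every dominant $\lambda\in R$ with $|\lambda|^2\le2n$, the stratum $\Sigma_\lambda$ is a symplectic leaf, with closure $\bigcup_{\mu\ge\lambda}\Sigma_\mu$. At $x\in\Sigma_\lambda$,*
$$(\overline X,x)\cong\Big(\mathbb C^{2n-|\lambda|^2}\times\prod_{i\in\operatorname{supp}\lambda}W_{\lambda_i},\,0\Big).\tag{4.2}$$

*Proof.* Adding copies of the $S_\alpha$ defines a proper injection $\overline X_\lambda\to\overline X$. It takes the stable locus onto $\Sigma_\lambda$. So $\Sigma_\lambda$ is a nonempty connected manifold of dimension $2n-|\lambda|^2$, with the stated closure.

In (4.2), the points lying on a leaf of this dimension are exactly those of $\mathbb C^{2n-|\lambda|^2}\times\{0\}$. Hence $\Sigma_\lambda$ coincides locally with this set. ∎

The smooth locus of $\overline X$ is $U=\Sigma_0$. The components of the singular locus are the $\overline\Sigma_{\theta_i}$. Let $\pi_x$ be the fundamental group of the smooth part of a small neighbourhood of $x$.

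Suppose $x\in\Sigma_\lambda$, and let $I$ be the support of $\lambda$. Then $x\in\overline\Sigma_{\theta_i}$ exactly for $i\in I$. By Lemma 3.1 the singular locus has $|I|$ branches at $x$, so each of these components contributes one branch. Moreover,
$$\pi_x=(\mathbb Z/p)^I,\tag{4.3}$$
where the factors are the generic local groups along these components. In particular, both $|\lambda|^2$ and $|I|$ are determined by the germ $(\overline X,x)$.

Put $X=M_\sigma(v)$. The natural map $f:X\to\overline X$ is an isomorphism over $U$. It contracts exactly the curves orthogonal to the big and nef class $h$. By the base-point-free theorem and normality, $\overline X$ is projective and $h$ descends to an ample rational class. Thus $f$ is a symplectic resolution.

**Proposition 4.2.** *The classes of the $f$-exceptional prime divisors form a base of the root system $R$. Those lying over a given $\Sigma_{\theta_i}$ form one of its components.*

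*Proof.* These classes are algebraic and orthogonal to $h$, so they lie in $L$. By (2.2), a primitive vector of $L$ has divisibility one in $v^\perp$.

We use three results of Markman [Mar]. A prime exceptional divisor whose primitive class has divisibility one has square $-2$. An algebraic $(-2)$-class of divisibility one is effective up to sign. For such a prime divisor $E$, the degree on a general contracted fibre is $(E,\cdot)$.

It follows that every root of $L$ is, up to sign, a nonnegative combination of exceptional divisors. These divisors are linearly independent, so they form a base.

By semismallness, each of the $N(p-1)$ divisors dominates some $\Sigma_{\theta_i}$. Over that stratum the fibres are chains of $p-1$ curves. So exactly $p-1$ divisors lie over each stratum, and their intersection pattern is $A_{p-1}$. ∎

We use this bijection to index the coordinates of $C$ by the strata $\Sigma_{\theta_i}$. Property (2.1) does not depend on the indexing.

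## 5. The cover

Since $X$ is simply connected, the Gysin sequence gives
$$\operatorname{Hom}(\pi_1(U),\mathbb Q/\mathbb Z)=\ker\big(R\otimes\mathbb Q/\mathbb Z\to H^2(X,\mathbb Q/\mathbb Z)\big)=C .$$
A word is trivial on the generic local group along $\Sigma_{\theta_i}$ exactly when its $i$-th coordinate vanishes. Put $G=H_1(U,\mathbb Z)\cong(\mathbb Z/p)^k$. By (2.1) and (4.3),

$$\pi_x\to G\text{ is injective if }|I|\le k,\text{ and bijective if }|I|=k.\tag{5.1}$$

Let $Y^\circ\to U$ be the associated $G$-cover. Let $Y\to\overline X$ be its finite normal extension. Then $Y$ is a projective symplectic variety.

**Proposition 5.1.** *The variety $Y$ is terminal and $\mathbb Q$-factorial. Moreover,*
$$H^2(Y,\mathbb Q)=H^2(Y^\circ,\mathbb Q),\qquad H^2(Y,\mathbb Q)^G=H^2(\overline X,\mathbb Q)=H^2(U,\mathbb Q)=T_{\mathbb Q}.$$

*Proof.* By (5.1), $Y$ is smooth over each $\Sigma_{\theta_i}$. So its singular locus has codimension at least 4, and $Y$ is terminal [Nam].

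Let $V$ be a small neighbourhood of a point of $Y$. Then $V\cap Y^\circ$ is homotopy equivalent to a connected cover of $\prod W^\circ_{\lambda_i}$. By Lemma 3.1 and the Künneth formula,
$$H^1(V\cap Y^\circ,\mathbb Q)=H^2(V\cap Y^\circ,\mathbb Q)=0 .\tag{5.2}$$
The Leray spectral sequence now gives $H^2(Y,\mathbb Q)=H^2(Y^\circ,\mathbb Q)$. Likewise $H^2(\overline X,\mathbb Q)=H^2(U,\mathbb Q)$.

The latter isomorphism factors through $H^2(X,\mathbb Q)$. Classes from $\overline X$ vanish on contracted curves, so they inject into $T_{\mathbb Q}$. Conversely, $H^2(X,\mathbb Q)/R_{\mathbb Q}$ injects into $H^2(U,\mathbb Q)$. This proves the displayed equalities.

Let $D$ be a Weil divisor on $Y$, and let $Y'\to Y$ be a resolution that is an isomorphism over $Y^\circ$. The class of $D|_{Y^\circ}$ comes from $H^2(Y,\mathbb Q)$. So the strict transform of $D$, plus a suitable exceptional $\mathbb Q$-divisor, has a class pulled back from $Y$. Since $Y$ has rational singularities, a multiple of this divisor descends to a Cartier divisor [KM, 12.1.4]. Hence $D$ is $\mathbb Q$-Cartier. ∎

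## 6. The fundamental group

**Lemma 6.1.** *Let $\Delta$ be an ADE configuration of at most 17 curves on a projective K3 surface $S'$. If $\Delta$ spans a primitive sublattice of $H^2(S',\mathbb Z)$, then $S'\setminus\Delta$ is simply connected.*

*Proof.* By primitivity, $\Pi=\pi_1(S'\setminus\Delta)$ is perfect. By [Ca], either $\Pi$ is finite, or the contracted surface is a quasi-étale quotient of a torus.

In the torus case, $\Pi$ is an extension by a lattice of a finite subgroup of $SL_2(\mathbb C)$ preserving that lattice. This subgroup has no element of order 5, so it is solvable. This contradicts perfectness.

In the finite case, $\Pi$ acts symplectically on a K3 surface. The surface $S'$ is the minimal resolution of the quotient, with exceptional curves contained in $\Delta$. In Xiao's classification [Xi], the nontrivial perfect groups are $\mathfrak A_5$, $L_2(7)$, $\mathfrak A_6$ and $M_{20}$. Each requires at least 18 exceptional curves. ∎

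Put $\Gamma=\pi_1(U)$. The groups $\pi_x$ are finite. Hence the universal cover of $U$ extends to a normal complex space $\widehat Y$, on which $\Gamma$ acts properly with quotient $\overline X$.

The stabilizer $\Gamma_y$ of a point $y$ over $x$ is the image of $\pi_x$. By (4.2), the map $\widehat Y\to\overline X$ is a covering over each $\Sigma_\lambda$, and the stabilizers over that stratum have constant order.

**Proposition 6.2.** *Every $\Gamma_y$ injects into $G$. Consequently, $\widehat Y\to Y$ is an unramified covering.*

*Proof.* By (5.1), only supports of size greater than $k$ matter. Supports have size at most $n$, so assume $n>k$.

*Step 1: a simply connected stratum.* Fix $I$ with $|I|=k+1$. We choose a dominant $\mu$ with support $I$ and $|\mu|^2=2n$. In case (II), take $\mu=\theta_I$. In case (I), take components $\theta,\theta,\mu'$ with $|\mu'|^2=2n-4$, using Lemma 2.2.

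The stratum $\Sigma_\mu$ is a point $x$. Its local model is $W_\theta\times W'$, where $W'$ is a product of $k$ slices. Near $x$, the set $P=W_\theta^\circ\times\{0\}$ lies in a single leaf $\Sigma_\lambda$. Here $\lambda\le\mu$, $|\lambda|^2=2n-2$, and the support of $\lambda$ has size $k$.

Therefore $\lambda$ is obtained from $\mu$ by deleting a component equal to $\theta$. So $R_\lambda$ has rank 11 in case (II). In case (I) it has rank at most $12+2+3=17$.

The class $v-\lambda$ is isotropic, so $S'=M_\sigma(v-\lambda)$ is a K3 surface. By (2.2),
$$NS(S')\cap h^\perp=\big((\mathbb Zv\oplus L)\cap(v-\lambda)^\perp\big)/\mathbb Z(v-\lambda)\cong L\cap\lambda^\perp .$$
The curves contracted by $S'\to\overline X_\lambda$ thus form an ADE configuration $\Delta$ spanning $R_\lambda$. The strictly semistable locus of $\overline X_\lambda$ is finite. Hence $\Sigma_\lambda$ is $S'\setminus\Delta$ minus a finite set. By Lemmas 2.1 and 6.1, $\Sigma_\lambda$ is simply connected.

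*Step 2: stabilizers over $\Sigma_{\theta_I}$.* Let $y\in\widehat Y$ lie over $x$. Near $y$, the preimage of $P$ is the image of a punctured ball in $\mathbb C^2$. It is therefore connected, and it is $\Gamma_y$-invariant. So $\Gamma_y$ preserves a component of the preimage of $\Sigma_\lambda$.

By Step 1 this component maps bijectively to $\Sigma_\lambda$. Hence $\Gamma_y$ fixes it pointwise, and $|\Gamma_y|\le p^k$. Since $x\in\overline\Sigma_{\theta_I}$, the stabilizers over $\Sigma_{\theta_I}$ also have order at most $p^k$. This holds for every $I$ of size $k+1$.

*Step 3: arbitrary points.* Let $y$ lie over a point whose support $J$ has more than $k$ elements. By (4.3), $\Gamma_y$ is generated by commuting elements $\gamma_j$, $j\in J$.

Any $k+1$ of them generate the stabilizer of a nearby point. To find such a point in (4.2), take general singular points in those $k+1$ factors and smooth points in the others. Its support has size $k+1$ and its leaf has codimension $2k+2$. So it lies over a stratum $\Sigma_{\theta_I}$.

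By Step 2, any $k+1$ of the $\gamma_j$ generate a group of order at most $p^k$. By (5.1), any $k$ of them generate a group mapping isomorphically to $G$. Hence any $k$ of them generate $\Gamma_y$, and $\Gamma_y\cong G$. ∎

**Proposition 6.3.** *The variety $Y$ is an ISV, and $Y^\circ$ and $Y_{\rm reg}$ are simply connected.*

*Proof.* The decomposition theorem [HP] gives a finite quasi-étale cover $Z=A\times\prod Z_j\to Y$, with $A$ abelian and the $Z_j$ irreducible symplectic. Other Calabi–Yau factors are excluded by the symplectic form.

The $Z_j$ are simply connected [GGK, Cor. 13.3]. All quasi-étale covers of $Y$ are étale by Proposition 6.2. So the Galois closure of $Z$ over $\overline X$ is again such a product, and we may assume $\overline X=Z/H$. We claim that $Z$ has a single factor, which is not abelian.

In case (II), $Y$ is singular exactly over the points $\Sigma_{\theta_i+\theta_j}$, where it is $\mathbb C^4/\pm1$. So $Z$ has a nonempty finite singular locus, and the claim follows.

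In case (I), write the $H$-invariant symplectic form as $\omega=\omega_A+\sum\omega_j$. The summand $T_A\subset T_Z$ is spanned by the global vector fields, so $H$ preserves it. The two-forms annihilating $T_A$ are spanned by the $\omega_j$. The projectors $\omega^{-1}\omega_j$ are the primitive idempotents of the algebra they span. Hence $H$ permutes them.

Since $X$ is simply connected, $H$ is generated by the inertia groups over the $\Sigma_{\theta_i}$. A generator of such a group fixes a smooth point of $Z$. Its tangent eigenvalues there are $\zeta,\zeta^{-1},1,\dots,1$, with $\zeta$ of order 5. If it permuted the factors nontrivially, every fifth root of unity would be an eigenvalue.

Thus $H$ fixes $\omega_A$ and every $\omega_j$. But $H^0(U,\Omega^2)=H^0(X,\Omega^2)$ is one-dimensional, by the extension theorem [GKKP]. So there is only one factor. It is not abelian, since the eigenvalues above would give a non-rational characteristic polynomial on $H_1(A,\mathbb Q)$. This proves the claim.

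The reflexive forms on both $Z$ and $Y$ are now the polynomials in $\omega$. So $\chi(\mathcal O_Z)=\chi(\mathcal O_Y)=n+1$, and the étale map $Z\to Y$ has degree one. Hence $Y$ is an ISV and is simply connected.

By Proposition 6.2, $\widehat Y=Y$. Thus $Y^\circ$ is simply connected, and so is $Y_{\rm reg}$. ∎

## 7. The second cohomology

In this section, rescale the BBF form $q$ of $Y$ so that it restricts to the given form on $T$. Comparing with $X$ gives
$$\int_Y\alpha^{2n}=|G|\,(2n-1)!!\;q(\alpha)^n .\tag{7.1}$$

**Proposition 7.1.** *The group $G$ acts trivially on $H^2(Y,\mathbb Q)$. Hence $H^2(Y,\mathbb Q)=T_{\mathbb Q}$.*

*Proof for $n\ge3$.* We use the Bogomolov–Verbitsky relation: $q(\alpha)=0$ implies $\alpha^{n+1}=0$, for $\alpha\in H^2(Y,\mathbb C)$. It holds for ISVs by [BL, §5].

The group $G$ is generated by elements $g$ that fix pointwise a subvariety $F$ of dimension $2n-2$. The subspace $(1-g)H^2(Y,\mathbb C)$ is nondegenerate, is orthogonal to $h$, and restricts to zero on $F$.

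If this subspace is nonzero, it contains a class $\beta$ with $q(h+\beta)=0$. Since $2n-2\ge n+1$, we obtain
$$0=\int_F(h+\beta)^{2n-2}=\int_Fh^{2n-2}>0,$$
a contradiction.

*Proof for $n=2$.* We have $H^4(X,\mathbb C)=\operatorname{Sym}^2H^2(X,\mathbb C)$ and $b_2(X)=23$. For $z\in H^4(X,\mathbb C)$, define an operator $B$ on $H^2(X,\mathbb C)$ by $(B\alpha,\beta)=\int_Xz\alpha\beta$.

Write $z$ as a symmetric matrix in an orthonormal basis. The Fujiki relation gives $B=2z+(\operatorname{tr}z)\,\mathrm{id}$ and $\int_Xz^2=\operatorname{tr}(zB)$. Therefore
$$50\int_Xz^2=25\operatorname{tr}(B^2)-(\operatorname{tr}B)^2 .\tag{7.2}$$

Suppose a nontrivial character $\chi$ of $G$ occurs in $H^2(Y,\mathbb C)$. Choose eigenvectors $u,u'$ for $\chi,\chi^{-1}$ with $q(u,u')=1$. In case (I), choose them over $\mathbb Q(\zeta_5)$. In case (II), take $u=u'$.

The invariant class $uu'$ descends to $\overline X$. Let $z$ denote the descended class and also its pull-back to $X$. By (7.1), $\int_Xz\alpha\beta=(\alpha,\beta)$ for $\alpha,\beta\in T$. Also,
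$$\int_Xz^2=q(u)q(u')+2=\begin{cases}2&\text{in case (I),}\\3&\text{in case (II).}\end{cases}$$

Put $\kappa_i=\int_{\overline\Sigma_{\theta_i}}z$. For an exceptional divisor $E$ over $\Sigma_{\theta_i}$, integration along the fibres gives $\int_Xz\,E\,\beta=\kappa_i(E,\beta)$. So $B$ is the identity on $T$, and is multiplication by $\kappa_i$ on the corresponding component of $R$.

If the $i$-th coordinate of $\chi$ is nonzero, then $u$ restricts to zero on the preimage of $\overline\Sigma_{\theta_i}$, which is fixed pointwise by the inertia group. In that case $\kappa_i=0$.

In case (II), all $\kappa_i$ vanish and $T$ has rank 11. Then (7.2) reads $150=25\cdot11-11^2=154$, which is false.

In case (I), a nonzero word has at most one zero coordinate. So for some $\kappa\in\mathbb Q(\zeta_5)$,
$$100=25(3+4\kappa^2)-(3+4\kappa)^2,\qquad\text{that is,}\qquad42\kappa^2-12\kappa-17=0 .$$
The discriminant is $3000$. Since $\sqrt{30}\notin\mathbb Q(\zeta_5)$, this is impossible. ∎

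**Proposition 7.2.** *We have $H^2(Y^\circ,\mathbb Z)=M^\vee\cap v^\perp$. The lattice $H^2(Y,\mathbb Z)$ equals this lattice if $n=k$, and equals $T$ if $n>k$.*

*Proof.* By the Gysin sequence, $H^2(X,\mathbb Z)/R$ injects into $H^2(U,\mathbb Z)$ with torsion-free cokernel. By Proposition 5.1 the cokernel is zero.

The group $H^2(Y^\circ,\mathbb Z)$ is torsion-free, and $G$ acts trivially on it. In the Hochschild–Serre spectral sequence, the obstruction to descending a class to $U$ is
$$d_3:H^2(Y^\circ,\mathbb Z)\to H^3(G,\mathbb Z).$$
Take $|I|=k$. A point of $Y$ over $\Sigma_{\theta_I}$ has a $G$-invariant neighbourhood whose intersection with $Y^\circ$ is homotopy equivalent to $(S^3)^k$. This space has $H^1=H^2=0$, so $d_3=0$ by naturality.

Hence $H^2(Y^\circ,\mathbb Z)=v^\perp/L$. Orthogonal projection identifies this with $M^\vee\cap v^\perp$, since $\Lambda$ is unimodular.

By the Leray spectral sequence, $H^2(Y,\mathbb Z)$ consists of the classes in $H^2(Y^\circ,\mathbb Z)$ that vanish on $V\cap Y^\circ$ for every small neighbourhood $V$. Let $V$ be centred over a point $x$ with support $I$. By (5.2), $H^2(V\cap Y^\circ,\mathbb Z)$ is the character group of $\ker(\pi_x\to G)$.

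A class $\xi\in v^\perp$ defines an element $\bar\xi\in R^\vee/R=\mathbb F_p^N$. Its restriction to the smooth locus near $x$ is the character of $\pi_x$ given by the coordinates of $\bar\xi$ in $I$. This can be checked on each factor of (4.3), where it is the usual description of $H^2$ of an $A_{p-1}$ link.

The classes in $L$ give the torsion of $H^2(U,\mathbb Z)$, that is, the characters of $G$. So $\xi$ vanishes on $V\cap Y^\circ$ exactly when $\bar\xi$ agrees on $I$ with a word of $C$.

The supports that occur are all subsets of size at most $n$. By (2.1), the condition is empty if $n=k$. If $n>k$, it says that $\bar\xi\in C$, that is, $\xi\in T\oplus L$. ∎

## 8. Proofs of the theorems

Propositions 5.1, 6.3 and 7.1 show that $Y$ is an ISV satisfying $(*)$, with $b_2(Y)=\operatorname{rk}T$.

**Proof of Theorem A.** Take case (I), where $\operatorname{rk}T=3$. The vector $v$ exists by Lemma 2.2.

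Let $n\ge3$. Then $H^2(Y,\mathbb Z)=T$. The group $T^\vee/T\cong A_4^\vee/(T\oplus\mathbb Zv)$ is an extension of $\mathbb Z/5$ by $\mathbb Z/(2n-2)$, so it is generated by two elements. Hence the form on the rank three lattice $T$ is primitive. Equation (7.1) gives $c$.

Let $n=2$ and $v=e_1-e_2$. The projections of $e_3,e_4,e_5$ form a basis of $A_4^\vee\cap v^\perp$, with Gram matrix $(\delta_{ij}-\frac15)$. Multiplying by 5 gives the stated matrix, and $c=25\cdot3/5^2=3$.

By (5.1), $Y$ is smooth over the points $\Sigma_{\theta_i+\theta_j}$. There are five other point strata, given by $\lambda=(1,1,0,-1,-1)$ in one component. Each has five preimages.

These 25 points are singular. Otherwise $W_\lambda$ would be the quotient of a smooth germ by a group $\mathbb Z/5$ fixing a surface, and its vertex would not be a leaf. Their local fundamental groups are trivial by Lemma 3.1, so they are not quotient singularities. (They are the singularities $\mathcal Y(5)$ of [B+].) ∎

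**Proof of Theorem B.** The bound is trivial for $n=2$, so let $m=n-1\ge2$. By the Fujiki relation, the cohomology ring of $Y_v$ determines the positive definite lattice $T=v^\perp$. We bound the number of admissible vectors $v'$ with $v'^\perp\cong T$.

Extend such an isometry by $v'\mapsto v$. The image of $A_4$ is an even overlattice of $T\oplus\mathbb Zv$, generated by a vector $\tau+v/2m$. Here $\tau\in T^\vee/T$ has order $2m$ and square $-1/2m$ modulo 2. Two vectors $v'$ giving the same $\tau$ differ by an element of $O(A_4)$, a group of order 240.

For a prime $\ell\ne5$, the $\ell$-part of $T^\vee/T$ is cyclic. So the $\ell$-part of $\tau$ has at most two possible values if $\ell\mid m$, and one otherwise.

If $5\nmid m$, the 5-part of $\tau$ is zero. If $5\mid m$, the 5-part of $T^\vee/T$ is the orthogonal sum of a cyclic group and $\mathbb Z/5$. Each of the five values of the second coordinate leaves at most two values of the first.

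Thus there are at most $5\cdot2^{t(m)}$ choices of $\tau$, and at most $1200\cdot2^{t(m)}$ vectors $v'$. Lemma 2.2 gives the bound. ∎

**Proof of Theorem C.** Take case (II). There are $\binom{12}2=66$ point strata, each with local model $(\mathbb C^2/\pm1)^2$. The kernel of $(\mathbb Z/2)^2\to G$ is the diagonal. So each of these points has one preimage, of type $\mathbb C^4/\pm1$, and $Y$ is smooth elsewhere.

By Proposition 7.2, $H^2(Y,\mathbb Z)=T=\langle2\rangle^3\oplus E_8(-2)$. Dividing the form by 2 gives the stated lattice, and (7.1) gives $c=2\cdot3\cdot2^2=24$. ∎

## References

- [AHH] J. Alper, D. Halpern-Leistner, J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023).
- [AS] E. Arbarello, G. Saccà, *Singularities of Bridgeland moduli spaces for K3 categories: an update*, arXiv:2307.07789.
- [B+] G. Bellamy, C. Bonnafé, B. Fu, D. Juteau, P. Levy, E. Sommers, *A new family of isolated symplectic singularities with trivial local fundamental group*, Proc. Lond. Math. Soc. 126 (2023).
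- [BGMM] V. Bertini, A. Grossi, M. Mauri, E. Mazzon, *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, Épijournal Géom. Algébrique 9 (2025).
- [BL] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022).
- [BM1] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).
- [BM2] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing*, Invent. Math. 198 (2014).
- [BO] J. Brundan, V. Ostrik, *Cohomology of Spaltenstein varieties*, Transform. Groups 16 (2011).
- [Br] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).
- [Ca] F. Campana, *Orbifoldes à première classe de Chern nulle*, in The Fano Conference (2004).
- [CB] W. Crawley-Boevey, *Normality of Marsden–Weinstein reductions for representations of quivers*, Math. Ann. 325 (2003).
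- [Da] B. Davison, *Purity and 2-Calabi–Yau categories*, Invent. Math. 238 (2024).
- [DKPW] M. Donten-Bury, G. Kapustka, B. Piroddi, T. Wawak, *A symplectic fourfold*, arXiv:2604.06851.
- [EM] P. Engel, M. Mauri, *Hyperkähler SYZ conjecture*, arXiv:2610.12277.
- [Fl] S. Floccari, *Sixfolds of generalized Kummer type and K3 surfaces*, Compos. Math. 160 (2024).
- [FM] L. Fu, G. Menet, *On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four*, Math. Z. 299 (2021).
- [Fu] A. Fujiki, *On primitively symplectic compact Kähler V-manifolds of dimension four*, Progr. Math. 39 (1983).
- [GGK] D. Greb, H. Guenancia, S. Kebekus, *Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups*, Geom. Topol. 23 (2019).
- [GKKP] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).
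- [HP] A. Höring, T. Peternell, *Algebraic integrability of foliations with numerically trivial canonical bundle*, Invent. Math. 216 (2019).
- [Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. reine angew. Math. 600 (2006).
- [KM] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).
- [KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979); *Minimal singularities in $GL_n$*, Invent. Math. 62 (1981).
- [Maf] A. Maffei, *Quiver varieties of type A*, Comment. Math. Helv. 80 (2005).
- [Mar] E. Markman, *Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections*, Kyoto J. Math. 53 (2013).
- [Maz] E. Mazzon, *Terminalizations of quotients of Fano varieties of lines on cubic fourfolds*, arXiv:2602.16492.
- [Me] G. Menet, *Thirty-three deformation classes of compact hyperkähler orbifolds*, arXiv:2211.14524.
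- [Nak] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998).
- [Nam] Y. Namikawa, *A note on symplectic singularities*, arXiv:math/0101028.
- [Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
- [Pi] B. Piroddi, *Symplectic actions of groups of order 4 on K3$^{[2]}$-type manifolds, and standard involutions on Nikulin-type orbifolds*, arXiv preprint (2024).
- [PR] A. Perego, A. Rapagnetta, *Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces*, Algebr. Geom. 10 (2023).
- [Xi] G. Xiao, *Galois covers between K3 surfaces*, Ann. Inst. Fourier 46 (1996).
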